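# Coherent photon states on lightcones and future sets: a complete normality criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadamuro and Dybalski decided when a coherent photon state is equivalent to the vacuum on the future lightcone, for clouds $i|k|^{-3/2}F(|k|)h(\hat k)$ with $F$ Hölder continuous at zero. We remove the assumptions on the form and regularity of the cloud, and replace the lightcone by an arbitrary future set. A cloud of finite soft energy is lightcone normal exactly when it satisfies a Kramers–Kronig relation up to a square-integrable error. For a larger class of clouds and every future set, we compute the least photon number needed to reproduce the state in Fock space. As an application, we determine all future sets on which velocity superselection disappears in the Pauli–Fierz model. They are characterized by a logarithmic integral and need not lie in any lightcone.

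## 1. Setting and previous results

### 1.1. The algebras and their coherent representations

We use the conventions of [CD]. Let $\mathfrak h$ be the space of transverse functions in $L^2(\mathbb R^3;\mathbb C^3)$. The Weyl operators $W(f)=e^{i(a^*(f)+a(f))}$ on its Fock space depend strongly continuously on $f\in\mathfrak h$ and satisfy
$$W(w)W(f)W(w)^*=e^{-2i\operatorname{Im}\langle w,f\rangle}W(f).$$

Write $k=\omega n$ with $\omega>0$ and $n\in S^2$. Let $dn$ be area measure and $P_n$ the projection onto $n^\perp$. For $x=(t,\mathbf x)$ put $u_n(x)=t-n\cdot\mathbf x$. Our one-dimensional Fourier transform is $\hat g(\omega)=\int e^{i\omega u}g(u)\,du$.

Electric and magnetic test functions $f_e,f_b\in C_c^\infty(\mathbb R^4;\mathbb R^3)$ determine a vector $f\in\mathfrak h$ by
$$f(\omega n)=-i\omega^{1/2}\hat\rho_f(\omega,n),\qquad
\rho_f(u,n)=\int [P_nf_e+n\times f_b](u+n\cdot\mathbf x,\mathbf x)\,d^3\mathbf x. \tag{1}$$
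For open $U\subset\mathbb R^4$, let $\mathcal L(U)$ be the real space of these vectors with $f_e,f_b$ supported in $U$. Let $\mathfrak A(U)$ be the $C^*$-algebra generated by $W(f)$, $f\in\mathcal L(U)$.

The future lightcone is $V_+=\{t>|\mathbf x|\}$. A **future set** is a nonempty open set $U$ with $U+V_+\subset U$.

A real-linear functional $\ell$ on $\mathcal L(U)$ defines the coherent representation $\pi_\ell(W(f))=e^{-2i\ell(f)}W(f)$. We call $\ell$ **normal on $U$** if $\pi_\ell$ is unitarily equivalent to the vacuum representation of $\mathfrak A(U)$. Put
$$N_U(\ell)=\sup\{\ell(f)^2: f\in\mathcal L(U),\ \|f\|\le1\}.$$
By the standard Lemma 1 below, $\ell$ is normal on $U$ exactly when $N_U(\ell)<\infty$. This number is then the least mean photon number of a coherent Fock state that reproduces the given state on $\mathfrak A(U)$. The problem is to compute it.

A **cloud** is a measurable transverse function $v$ such that
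$$\int |k|^{1/2}(1+|k|)^{-m}|v(k)|\,d^3k<\infty\quad\text{for some }m. \tag{2}$$
It defines the functional $\ell_v(f)=\operatorname{Im}\int\bar v\cdot f\,d^3k$, and we write $\pi_v$ and $N_U(v)$. Near $k=0$, condition (2) is just absolute convergence of these integrals. The **profile** $F$ of $v$ is defined by
$$v(\omega n)=i\omega^{-3/2}F(\omega,n).$$

We say that $v$ has **finite soft energy** if $\int \frac{|k|}{1+|k|}|v|^2d^3k<\infty$. This implies (2). It is the condition in Roepstorff's criterion for positive energy [R].

### 1.2. Previous results

Restriction to a lightcone was proposed as a cure for infrared problems by Buchholz and Roberts [BR]. The best characterization of lightcone normal coherent states known to me is the following.

> **[CD, Theorem 3.1].** Suppose the profile is $F(\omega)h(n)$, where $h\ne0$ is a real square-integrable tangent field, $F$ is Hölder continuous at $0$, and $\int_\sigma^\infty|F|^2d\omega/\omega<\infty$ for all $\sigma>0$. Then the cloud is normal on $V_+$ if and only if $\operatorname{Im}F(0)=0$.

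It follows that the plane-wave representations of the Pauli–Fierz electron are mutually equivalent on lightcones [CD, Theorem 5.2]. The case where $h$ is a distribution, motivated by the gauge transformations in [DW], was left open there.

Later work includes the following.

- Buchholz, Ciolli, Ruzzi and Vasselli [BCRV] proved lightcone normality for the particular clouds created by moving a charge to lightlike infinity.
- Biadasiewicz and Dybalski [BD] proved it for a family of squeezed states. Such states are not considered here.
- Danielson, Kudler-Flam, Satishchandran and Wald [DKSW] found the continuation of least particle number for data on half of a horizon. Danielson and Satishchandran [DS] computed fidelities and entropies of coherent horizon states, including states with memory.

The one-dimensional minimization used below is the one studied in [DKSW, DS], and I do not claim it as new. The new results are the classifications for the spacetime algebras in Theorems A and B, their corollaries, and the geometric criterion in Theorem C.

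## 2. Results

### 2.1. The lightcone

Let $X_0\subset X$ be the spaces of real tangent fields $A(\omega,n)$ defined, respectively, by
$$\|A\|_0^2=\iint|A|^2\frac{d\omega}{\omega}\,dn<\infty,
\qquad \iint|A|^2\frac{d\omega}{1+\omega}\,dn<\infty.$$
A cloud with profile $A+iB$ has finite soft energy if and only if $A,B\in X$. Also $\|v\|^2=\|A\|_0^2+\|B\|_0^2$.

Define the Kramers–Kronig transform and the **dispersion defect** of $v$ by
$$(KA)(\omega,n)=\frac{2\omega}{\pi}\,\mathrm{p.v.}\!\int_0^\infty\frac{A(\nu,n)}{\nu^2-\omega^2}\,d\nu,
\qquad D_v=B-KA.$$
Section 4 shows that $K$ preserves both $X$ and $X_0$.

**Theorem A.** *Let $v,w$ have finite soft energy.*

*(a) The functionals $\ell_v$ and $\ell_w$ agree on $\mathcal L(V_+)$ if and only if $D_v=D_w$.*

*(b) The representations $\pi_v,\pi_w$ of $\mathfrak A(V_+)$ are unitarily equivalent if $D_v-D_w\in X_0$, and disjoint otherwise. The equivalence classes are in bijection with $X/X_0$. In particular,*
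$$v\text{ is normal on }V_+\iff
\iint\big|\operatorname{Im}F-K\operatorname{Re}F\big|^2\frac{d\omega}{\omega}\,dn<\infty.$$

*(c) If $D=D_v\in X_0$, then*
$$N_{V_+}(v)=\frac12\|D\|_0^2+\frac1{2\pi}\int_{S^2}\!\int_0^\infty\!\!\int_0^\infty
\frac{D(\omega,n)\cdot D(\nu,n)}{\sqrt{\omega\nu}\,(\omega+\nu)}\,d\omega\,d\nu\,dn, \tag{3}$$
*and $\frac12\|D\|_0^2\le N_{V_+}(v)\le\|D\|_0^2$.*

*(d) An arbitrary real-linear functional on $\mathcal L(V_+)$ is normal if and only if it equals $\ell_z$ for a real-valued $z\in\mathfrak h$. This $z$ is unique.*

Call $A\in X$ **scale-regular** if $\sup_{1\le\lambda\le2}\|A(\lambda\,\cdot)-A\|_0<\infty$, where $\lambda$ dilates the frequency.

**Corollary A1.** *For a cloud of finite soft energy, any two of the following imply the third:*

1. *The cloud is normal on $V_+$.*
2. *$\operatorname{Im}F\in X_0$.*
3. *$\operatorname{Re}F$ is scale-regular.*

Under the hypotheses of [CD, Theorem 3.1], condition 3 holds and condition 2 says $\operatorname{Im}F(0)=0$. That theorem is therefore a special case.

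Outside those hypotheses, the condition $\operatorname{Im}F(0+)=0$ is neither necessary nor sufficient. The table concerns profiles $F(\omega)h(n)$ with $0\ne h\in L^2$ real and tangent. Here $L=\log(1/\omega)$ and $\beta>0$, and in the first three rows $F$ is set to zero for $L\le1$.

| $F$ | Normal on $V_+$? | Feature |
|---|---|---|
| $L^\beta$ | iff $\beta<1/2$ | cloud more singular than $\lvert k\rvert^{-3/2}$ |
| $iL^{-\beta}$ | iff $\beta>1/2$ | $F(0+)=0$ |
| $L^{-1/2}\sin L$ | no | real, and $F(0+)=0$ |
| $\log(1-i/\omega)$ | yes | $\operatorname{Im}F(0+)=-\pi/2$ |

The next corollary settles the distributional case left open in [CD].

**Corollary A2.** *Let $F\in L^2\big(d\omega/(1+\omega);H^{-m}(S^2)\big)$ take values in tangent vector distributions. The corresponding functional is normal on $V_+$ if and only if $\operatorname{Im}F-K\operatorname{Re}F\in X_0$.*

*In particular, suppose $F$ is Hölder continuous at $0$ in the $H^{-m}$ norm and $\operatorname{Im}F(0)\neq0$. Then the representation is disjoint from the vacuum on $\mathfrak A(V_+)$.*

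### 2.2. All clouds on all future sets

For a future set $U$ define the upper semicontinuous function
$$\tau_U(n)=\inf_{x\in U}u_n(x)\in[-\infty,\infty).$$
It is the earliest retarded time accessible in direction $n$.

Extend profiles to negative frequencies by $F(-\omega,n)=\overline{F(\omega,n)}$. By (2), for almost every $n$ there is a real tempered distribution $S_v(\cdot,n)$, the **signal** of $v$, with
$$\hat S_v(\omega,n)=-i\omega F(\omega,n).$$

For a function $\psi$ on $(\tau,\infty)$ put
$$\mathcal E_\tau(\psi)=\frac12\int_\tau^\infty\!\!\int_\tau^\infty
\frac{|\psi(u)-\psi(u')|^2}{(u-u')^2}\;
\frac{(u-\tau)+(u'-\tau)}{2\sqrt{(u-\tau)(u'-\tau)}}\,du\,du'.$$
The last factor is at least $1$. For $\tau=-\infty$ it is read as $1$. With $\inf\emptyset=\infty$, set
$$d_\tau(S)=\inf\{\mathcal E_\tau(\psi):\psi\in L^1_{\rm loc}(\tau,\infty),\ \psi''=S\text{ on }(\tau,\infty)\}.$$
This infimum only selects an integration constant. Nonconstant affine functions have $\mathcal E_\tau=\infty$, so up to additive constants at most one admissible $\psi$ has finite $\mathcal E_\tau$.

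**Theorem B.** *For every cloud $v$ and every future set $U$,*
$$N_U(v)=\int_{S^2}d_{\tau_U(n)}\big(S_v(\cdot,n)\big)\,dn. \tag{4}$$
*The representations $\pi_v,\pi_w$ of $\mathfrak A(U)$ are unitarily equivalent if this integral is finite for $v-w$, and disjoint otherwise.*

### 2.3. Where velocity superselection disappears

Consider the Pauli–Fierz model with sufficiently small coupling $\alpha>0$, ultraviolet cutoff $\kappa$, and momenta $|p|<1/3$. We use the following known facts ([CD, Lemma 4.1 and (5.2)]; see also [CFP]).

- The infimum $E_p$ of the spectrum of the fiber Hamiltonian is rotation invariant and twice differentiable, with strictly positive second radial derivative. Moreover $|\nabla E_p|\le v_{\max}<1$.
- The plane-wave representation of momentum $p$ is unitarily equivalent to $\pi_p:=\pi_{v_p}$, where $v_p$ has profile
$$-1_{[0,\kappa]}(\omega)\,h_p(n),\qquad h_p(n)=\sqrt\alpha\,\frac{P_n\nabla E_p}{1-n\cdot\nabla E_p}.$$

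Put $T_U=\max(0,-\tau_U)$. We use the convention $0\cdot\infty=0$.

**Theorem C.** *Let $U$ be a future set.*

*(a) Put $\eta=h_p-h_q$ and $I=\int|\eta|^2\log(1+\kappa T_U)\,dn$. Then*
$$I-5\|\eta\|_{L^2}^2\le N_U(v_p-v_q)\le I+5\|\eta\|_{L^2}^2.$$
*Thus $\pi_p,\pi_q$ are unitarily equivalent on $\mathfrak A(U)$ if $I<\infty$, and disjoint otherwise.*

*(b) All the $\pi_p$ are mutually equivalent on $\mathfrak A(U)$ if and only if*
$$\int_{S^2}\log\big(1+T_U(n)\big)\,dn<\infty. \tag{5}$$
*In that case every direct integral of the $\pi_p$ is equivalent on $\mathfrak A(U)$ to a multiple of the vacuum representation.*

*(c) For $\beta>0$, the future set*
$$U_\beta=\bigcup_{r\ge e}\Big(V_++\big(r-r(\log r)^{-\beta},\,0,\,0,\,r\big)\Big)$$
*lies in no translate of $V_+$. It satisfies (5) if and only if $\beta>1$.*

A future set lies in a translate of $V_+$ exactly when $T_U$ is bounded. This is the case covered by [CD].

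## 3. Two general lemmas

The first lemma is standard; compare [R, Lemma 1].

**Lemma 1.** *For real-linear functionals $\ell,\ell'$ on $\mathcal L(U)$,*
$$N_U(\ell)=\min\{\|w\|^2:w\in\mathfrak h,\ \ell_w=\ell\text{ on }\mathcal L(U)\},$$
*where $\min\emptyset=\infty$. The minimizer depends linearly on $\ell$. The representations $\pi_\ell,\pi_{\ell'}$ are unitarily equivalent if $N_U(\ell-\ell')<\infty$, and disjoint otherwise.*

*Proof.* Every admissible $w$ satisfies $N_U(\ell)\le\|w\|^2$. If $\ell$ is bounded, the Riesz theorem gives $\ell=\operatorname{Re}\langle g,\cdot\rangle$ with $g\in\overline{\mathcal L(U)}$ and $\|g\|^2=N_U(\ell)$. Take $w=-ig$.

If $\ell-\ell'=\ell_w$ with $w\in\mathfrak h$, then $\pi_\ell=W(w)\pi_{\ell'}(\cdot)W(w)^*$.

If $\ell-\ell'$ is unbounded, choose $f_j\in\mathcal L(U)$ with $\|f_j\|\to0$ and $(\ell-\ell')(f_j)=\pi/2$. Any intertwiner $Z$ satisfies $ZW(f_j)=-W(f_j)Z$. Since $W(f_j)\to1$ strongly, $Z=0$. ∎

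The second lemma identifies which part of the signal is visible in $U$. For finite-energy waves and a lightcone, this is a familiar property of the Lax–Phillips translation representation [LP]. We need it without any square-integrability assumption.

**Lemma 2.** *Let $v$ be a cloud and $U$ a future set. Then $\ell_v=0$ on $\mathcal L(U)$ if and only if, for almost every $n$, the signal $S_v(\cdot,n)$ vanishes on $(\tau_U(n),\infty)$.*

*Proof.* Write $S=S_v$. Condition (2) says that $(1+|\omega|)^{-m}\hat S\in L^1(d\omega\,dn)$. By (1),
$$\ell_v(f)=\operatorname{Re}\int_{S^2}\!\int_0^\infty\overline{\hat S}\cdot\hat\rho_f\,d\omega\,dn
=\pi\int_{S^2}\langle S(\cdot,n),\rho_f(\cdot,n)\rangle\,dn. \tag{6}$$
For $f\in\mathcal L(U)$, the function $\rho_f(\cdot,n)$ has compact support in $(\tau_U(n),\infty)$. This proves sufficiency.

For necessity, first let $U=V_+$. Fix $\phi\in C_c^\infty(0,\infty)$, a vector $\mathbf e\in\mathbb R^3$, a multi-index $\gamma$, and a standard mollifier $\delta_\varepsilon$ on $\mathbb R^3$. Take
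$$f_b=0,\qquad f_e(t,\mathbf x)=\phi(t)\,\partial^\gamma\delta_\varepsilon(\mathbf x)\,\mathbf e.$$
For small $\varepsilon$ the support lies in $V_+$. Moreover
$$\hat\rho_f=(i\omega n)^\gamma\hat\phi(\omega)\,c_\varepsilon(\omega n)\,P_n\mathbf e,$$
where $|c_\varepsilon|\le1$ and $c_\varepsilon\to1$ pointwise. Dominated convergence in (6) gives
$$\langle M,\phi^{(|\gamma|)}\rangle=0,\qquad\text{where}\quad M=\int n^\gamma\,\mathbf e\cdot S(\cdot,n)\,dn.$$
As $\phi$ is arbitrary, $M$ agrees with a polynomial on $(0,\infty)$.

Since $(1+|\omega|)^{-m}\hat M\in L^1$, the Riemann–Lebesgue lemma gives $\langle M,\phi(\cdot-s)\rangle\to0$ as $s\to\infty$. Hence the polynomial is zero.

Thus, for each $\phi$, the integrable function $n\mapsto\langle\mathbf e\cdot S(\cdot,n),\phi\rangle$ annihilates all polynomials in $n$. By Stone–Weierstrass it vanishes almost everywhere. Let $\mathbf e$ run through a basis, and $\phi$ through a countable subset of $C_c^\infty(0,\infty)$ that is dense in the Schwartz topology. This proves the claim for $V_+$.

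Translating the test functions by $a\in\mathbb R^4$ shifts $\rho_f(\cdot,n)$ by $u_n(a)$. The shifted signal $S(\cdot+u_n(a),n)$ again comes from a cloud. So the claim holds for $V_++a$, with the half-line $(u_n(a),\infty)$.

Finally, choose a dense sequence $(a_j)$ in $U$. Then $V_++a_j\subset U$ and $\tau_U(n)=\inf_j u_n(a_j)$ for every $n$. The general case follows. ∎

## 4. Proof of Theorem A and its corollaries

On $L^2(d\omega)$, the operator $-K$ is the Hilbert transform of the even extension, so it is bounded. In the variable $x=\log\omega$, with $a(x)=A(e^x)$, it takes the form
$$(Ka)(x)=\frac1\pi\lim_{\varepsilon\downarrow0}\int_\varepsilon^\infty\frac{a(x+y)-a(x-y)}{\sinh y}\,dy. \tag{7}$$
This is the Fourier multiplier that multiplies $e^{isx}$ by $i\tanh(\pi s/2)$. Hence $K$ is bounded on $X_0$. Splitting at $\omega=1$ shows that $X=L^2(d\omega\,dn)+X_0$. Therefore $K$ is defined on $X$ and maps $X$ into itself.

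**Lemma 3.** *A cloud $v$ of finite soft energy satisfies $\ell_v=0$ on $\mathcal L(V_+)$ if and only if $D_v=0$. Moreover, $K$ is injective on $X$.*

*Proof.* **Step 1: a profile $A+iKA$ with $A\in X$ gives the zero functional on $\mathcal L(V_+)$.**

First let $A\in L^2(d\omega\,dn)$. Its even extension is $\hat g$ for a real even $g\in L^2$. The Fourier transform of $\operatorname{sgn}(u)g$ is $-iKA$. Hence $A+iKA$ is the Fourier transform of $2\cdot1_{(-\infty,0)}g$. The signal is the derivative of this function, so it vanishes for $u>0$, and Lemma 2 applies.

For general $A\in X$, apply this to $1_{\{\omega<R\}}A$. As $R\to\infty$, the remainder and its $K$-transform tend to zero in $X_0$. The functionals therefore converge.

**Step 2: a real or purely imaginary profile of finite soft energy gives the zero functional only if it vanishes.**

The signal of such a profile is odd or even. If the functional vanishes, Lemma 2 shows that the signal is supported at $u=0$ for almost every $n$. Then $\omega F(\omega,n)$ is a polynomial in $\omega$. The condition $\int|F|^2d\omega/(1+\omega)<\infty$ forces this polynomial to be constant, by the behaviour at infinity, and then zero, by the behaviour at $0$.

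**Conclusion.** The first assertion follows from the decomposition
$$A+iB=(A+iKA)+iD_v.$$
If $KA=0$, Step 1 shows that the real profile $A$ gives the zero functional. Step 2 then gives $A=0$. ∎

**Proof of Theorem A.** Part (a) is Lemma 3 applied to $v-w$. Together with Lemma 1 it gives
$$N_{V_+}(v)=\min\{\|A'\|_0^2+\|B'\|_0^2:\ A',B'\in X_0,\ B'-KA'=D_v\}.$$
The constraint has a solution exactly when $D_v\in X_0$. Every $D\in X$ is a defect, namely that of the profile $iD$. Lemma 1 now gives (b).

For (c), let $R(A',B')=B'-KA'$. The least squared norm of a solution of $R(A',B')=D$ is
$$\langle D,(RR^*)^{-1}D\rangle_0=\langle D,(1+KK^*)^{-1}D\rangle_0.$$
The multiplier of $(1+KK^*)^{-1}$ is
$$\frac1{1+\tanh^2(\pi s/2)}=\frac12+\frac1{2\cosh\pi s}\in\big[\tfrac12,1\big].$$
The multiplier $1/\cosh\pi s$ is convolution with $1/(2\pi\cosh(y/2))$. At $y=\log(\omega/\nu)$ this kernel equals $\sqrt{\omega\nu}/(\pi(\omega+\nu))$. This gives (3) and the two bounds.

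For (d), Lemma 1 shows that the normal functionals are exactly the $\ell_w$ with $w\in\mathfrak h$. By (a), the unique real-valued $z\in\mathfrak h$ giving the same functional is $z=-\omega^{-3/2}D_w$. ∎

**Proof of Corollary A1.** By Theorem A it suffices to show that $A\in X$ is scale-regular if and only if $KA\in X_0$. Work in the variable $x=\log\omega$. The translations $\theta_ya=a(\cdot+y)$ preserve $X$ and commute with $K$. Put $c=\log2$.

Suppose $a$ is scale-regular, and let $b=c^{-1}\int_0^c\theta_ya\,dy$. Then $b-a\in X_0$ and $b'=(\theta_ca-a)/c\in X_0$. Hence $\|\theta_yb-\theta_{-y}b\|_0\le2y\|b'\|_0$. By (7),
$$\|Kb\|_0\le\frac{\|b'\|_0}{\pi}\int_0^\infty\frac{2y}{\sinh y}\,dy<\infty.$$
Thus $Ka=Kb+K(a-b)\in X_0$.

Conversely, suppose $Ka\in X_0$. Let $M_y$ be the operator on $X_0$ with multiplier
$$\frac{e^{isy}-1}{i\tanh(\pi s/2)}.$$
These operators are uniformly bounded for $0\le y\le c$, and
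$$K(M_yKa)=(\theta_y-1)Ka=K(\theta_ya-a).$$
Since $K$ is injective on $X$, we obtain $\theta_ya-a=M_yKa$. So $a$ is scale-regular. ∎

**Verification of the table.** In the variable $L$, the measure $d\omega/\omega$ is $dL$, and dilations are shifts by $y\in[0,\log2]$.

In the first row, the increments have modulus asymptotic to $\beta yL^{\beta-1}$. They are square-integrable, uniformly in $y$, exactly when $\beta<1/2$.

In the second row, $D=L^{-\beta}h$, which lies in $X_0$ exactly when $\beta>1/2$.

In the third row, the increments are $-2\sin(y/2)L^{-1/2}\cos(L-y/2)+O(L^{-3/2})$. For $y>0$ they are not square-integrable.

In the last row, $F$ is the Fourier transform of the $L^2$ function $1_{\{u<0\}}(1-e^u)/|u|$. By Lemma 2 the state equals the vacuum on $\mathfrak A(V_+)$.

**Proof of Corollary A2.** Define $\ell_v$ by the first expression in (6), reading the angular integral as a duality pairing. For fixed $f$, it is continuous in the stated norm of $F$. Indeed, $\hat\rho_f$ is smooth in $n$, and it decreases rapidly in $\omega$ together with all its angular derivatives. The operator $K$ acts only on the variable $\omega$, so $D_v$ is defined as before.

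Let $\Pi_J$ be the orthogonal projection onto angular momenta at most $J$. It is an average of rotations against a real smooth function on $SO(3)$. Hence it maps $\mathcal L(V_+)$ into itself. It also commutes with $K$, and $\Pi_Jv$ is a cloud of finite soft energy. We have
$$\ell_{\Pi_Jv}(f)=\ell_v(\Pi_Jf),\qquad \ell_{\Pi_Jv}(f)\to\ell_v(f)\quad(J\to\infty).$$
These two facts give $N_{V_+}(v)=\sup_JN_{V_+}(\Pi_Jv)$. By Theorem A, this is finite exactly when $\sup_J\|\Pi_JD_v\|_0<\infty$, that is, when $D_v\in X_0$.

For the last assertion, choose $J$ with $\Pi_J\operatorname{Im}F(0)\ne0$. Then $\Pi_J\operatorname{Re}F$ is scale-regular and $\Pi_J\operatorname{Im}F\notin X_0$. Corollary A1 gives $N_{V_+}(\Pi_Jv)=\infty$. Hence $N_{V_+}(v)=\infty$, and Lemma 1 gives disjointness. ∎

## 5. Proof of Theorem B

Both $\mathcal E_\tau$ and $d_\tau$ are sums over Cartesian components, so we first treat scalar signals. Let $H=L^2((0,\infty),d\omega/\omega;\mathbb C)$, regarded as a real Hilbert space. For $G\in H$, define its extension to negative frequencies and its signal $S_G$ as before. Write $\mathcal E=\mathcal E_{-\infty}$.

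We use two classical descriptions of the homogeneous Sobolev space $\dot H^{1/2}(\mathbb R)$.

1. The relation $\widehat{\psi_G'}=G$ is a bijection between $H$ and the real functions of finite $\mathcal E$, modulo constants. It satisfies $\mathcal E(\psi_G)=\|G\|_H^2$. The constant follows from Plancherel's theorem and $\int|e^{i\omega s}-1|^2s^{-2}ds=2\pi|\omega|$. Note that $\psi_G''=S_G$.

2. By Douglas's formula [D] and the Dirichlet principle, $\mathcal E(\chi)/\pi$ is the least Dirichlet integral $\int|\nabla\Psi|^2$ of a function on the upper half-plane with boundary trace $\chi$. The harmonic extension attains the minimum.

**Lemma 4.** *For a real tempered distribution $S$ and $\tau\in[-\infty,\infty)$,*
$$d_\tau(S)=\min\{\|G\|_H^2:\ G\in H,\ S_G=S\text{ on }(\tau,\infty)\}.$$

*Proof.* By the first description, it suffices to show that
$$\mathcal E_\tau(\psi)=\min\{\mathcal E(\chi):\chi=\psi\text{ on }(\tau,\infty)\}. \tag{8}$$
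This is trivial for $\tau=-\infty$. Otherwise translate to $\tau=0$, and put $\varphi(x)=\psi(x^2)$ for $x\in\mathbb R$. The substitution $u=x^2$, $u'=y^2$ gives
$$\mathcal E(\varphi)=\int_0^\infty\!\!\int_0^\infty|\psi(x^2)-\psi(y^2)|^2
\Big(\frac1{(x-y)^2}+\frac1{(x+y)^2}\Big)dx\,dy=2\mathcal E_0(\psi).$$

Let $\chi$ extend $\psi$ with $\mathcal E(\chi)<\infty$, and let $\Psi$ be its harmonic extension. Take $\Psi(z^2)$ on the first quadrant and reflect it evenly across the imaginary axis. The resulting function has trace $\varphi$. By conformal invariance, its Dirichlet integral is twice that of $\Psi$. Hence $\mathcal E(\varphi)\le2\mathcal E(\chi)$, that is, $\mathcal E_0(\psi)\le\mathcal E(\chi)$.

Conversely, suppose $\mathcal E(\varphi)<\infty$. The harmonic extension $\Phi$ of $\varphi$ is symmetric about the imaginary axis. Thus $\Phi(\sqrt z)$, on the upper half-plane, has half the Dirichlet integral of $\Phi$. Its trace $\chi$ extends $\psi$ and satisfies $\mathcal E(\chi)\le\frac12\mathcal E(\varphi)=\mathcal E_0(\psi)$. ∎

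**Proof of Theorem B.** Write $\tau=\tau_U$. Lemmas 1 and 2 give
$$N_U(v)=\min\big\{\|w\|^2:\ w\in\mathfrak h,\ S_w(\cdot,n)=S_v(\cdot,n)\text{ on }(\tau(n),\infty)\text{ for a.e. }n\big\}. \tag{9}$$
Lemma 4 solves this problem separately for each $n$. It remains to check measurability and transversality of the solutions.

For real $\phi\in C_c^\infty(\mathbb R)$ we have $\langle S_G,\phi\rangle=(G,g_\phi)_H$, where $g_\phi=i\omega^2\hat\phi/\pi$. By Lemma 4 and the Riesz theorem,
$$d_\tau(S)=\sup_{0\ne\phi\in C_c^\infty(\tau,\infty)}\frac{\langle S,\phi\rangle^2}{\|g_\phi\|_H^2}. \tag{10}$$
When this is finite, the minimizer is the unique $G$ in the closed span of these $g_\phi$ that satisfies $(G,g_\phi)_H=\langle S,\phi\rangle$. In particular, it depends linearly on $S$.

Consider the set where $\tau(n)$ is finite. In (10) it suffices to use the functions $\phi_j(\cdot-\tau(n))$, where $(\phi_j)$ is a fixed Schwartz-dense sequence in $C_c^\infty(0,\infty)$. Their pairings with $S_v(\cdot,n)$ are measurable in $n$, and
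$$g_{\phi_j(\cdot-\tau(n))}=e^{i\omega\tau(n)}g_{\phi_j}.$$
So the integrand in (4) is measurable. Where it is finite, let $G_n\in H^3$ be the componentwise minimizer. Each component of $e^{-i\omega\tau(n)}G_n$ lies in the closed span of the $g_{\phi_j}$ and has measurable scalar products with them. Hence $n\mapsto G_n$ is measurable.

On the set where $\tau(n)=-\infty$, the same argument works without the shift, using a dense sequence in $C_c^\infty(\mathbb R)$.

By Lemma 4, every competitor in (9) has squared norm at least the integral in (4). Suppose that integral is finite. Since $n\cdot S_v(\cdot,n)=0$, linearity gives $n\cdot G_n=0$. Therefore $w(\omega n)=i\omega^{-3/2}G_n(\omega)$ belongs to $\mathfrak h$ and attains the bound. This proves (4). The statement about representations follows from Lemma 1. ∎

## 6. Proof of Theorem C

The scalar profile $1_{[0,1]}$ has signal $\psi''$, where
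$$\psi(u)=\frac1\pi\int_0^u\frac{\sin t}{t}\,dt.$$
Put $\delta(\tau)=d_\tau(\psi'')$. By Lemma 4, $\delta$ is nonincreasing.

**Lemma 5.** *We have $\delta(-\infty)=\infty$, and for every real $\tau$,*
$$\big|\delta(\tau)-\log\big(1+\max(0,-\tau)\big)\big|\le5.$$

*Proof.* First let $\tau=-T$ with $T\ge1$.

*Upper bound.* As in [CD], we subtract a profile localized in the past. Set
$$G(\omega)=1_{[0,1]}(\omega)-\frac{e^{-i\omega T}}{1+i\omega T}.$$
The subtracted term is the Fourier transform of $T^{-1}e^{(u+T)/T}1_{\{u<-T\}}$. Hence $\psi_G'=\psi'$ on $(-T,\infty)$.

For $\omega\le1/T$ we have $|G|\le2\omega T$. For $\omega\ge1/T$ we have $|G|^2\le1_{[0,1]}+3/(\omega T)$. So $G\in H$, and (8) gives
$$\mathcal E_{-T}(\psi)\le\|G\|_H^2\le\log T+5.$$
Since this is finite, $\delta(-T)=\mathcal E_{-T}(\psi)$.

*Lower bound.* Integration by parts gives $|\psi(u)-\frac12\operatorname{sgn}u|\le1/|u|$. Therefore, for $u,r\ge1$,
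$$|\psi(u)-\psi(-r)|^2\ge1-\frac2u-\frac2r.$$
In $\mathcal E_{-T}(\psi)$, keep only the region $(1,\infty)\times(-T,-1)$ and its mirror image, and bound the weight below by $1$. This yields
$$\delta(-T)\ge\int_1^T\!\!\int_1^\infty\frac{1-2/u-2/r}{(u+r)^2}\,du\,dr
\ge\log\frac{1+T}2-4\log2.$$
Here we used $\int_1^\infty\!\int_1^\infty u^{-1}(u+r)^{-2}\,dr\,du=\log2$.

This proves the claim for $\tau\le-1$. Monotonicity gives $0\le\delta(\tau)\le5$ for $\tau\ge-1$, and also $\delta(-\infty)=\infty$. ∎

**Proof of (a).** The signal of $v_p-v_q$ is the second derivative of $-\psi(\kappa u)\eta(n)$. A change of variables gives $\mathcal E_\tau(\chi(\kappa\,\cdot))=\mathcal E_{\kappa\tau}(\chi)$ for every $\chi$. By Theorem B,
$$N_U(v_p-v_q)=\int|\eta(n)|^2\,\delta\big(\kappa\tau_U(n)\big)\,dn.$$
Now apply Lemmas 5 and 1.

**Proof of (b).** Condition (5) is unchanged if $T_U$ is replaced by $\kappa T_U$. Each $h_p$ is bounded, so (5) is sufficient by (a).

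For necessity, note that $h_0=0$. Let $p_1,p_2,p_3$ be nonzero momenta of equal length along the coordinate axes, and put $c=|\nabla E_{p_j}|>0$. Since $1-n\cdot\nabla E_{p_j}\le2$,
$$\sum_{j=1}^3|h_{p_j}(n)|^2\ge\frac{\alpha c^2}4\sum_{j=1}^3|P_n\mathbf e_j|^2=\frac{\alpha c^2}2.$$
If each $\pi_{p_j}$ is equivalent to $\pi_0$, summing the three integrals in (a) gives (5).

Now assume (5), and let $w_p\in\mathfrak h$ be the minimizer of Lemma 1 for $v_p$. By linearity and (a),
$$\|w_p-w_q\|^2=N_U(v_p-v_q)\le C_U\|h_p-h_q\|_\infty^2.$$
Thus $p\mapsto W(w_p)$ is strongly continuous. On $\mathfrak A(U)$ we have $\pi_p=W(w_p)(\cdot)W(w_p)^*$. The direct integral of these unitaries gives the last assertion.

**Proof of (c).** Put $y=1-n_3$. Under this map, area measure becomes $2\pi\,dy$ on $[0,2]$. We have
$$T_{U_\beta}(n)=\max\Big(0,\ \sup_{r\ge e}r\big[(\log r)^{-\beta}-y\big]\Big).$$
The bracket is at most $1$, and it is positive only when $\log r<y^{-1/\beta}$. Hence
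$$T_{U_\beta}\le\exp\big(y^{-1/\beta}\big).$$
For $0<y\le\frac12$, the choice $\log r=(2y)^{-1/\beta}$ gives
$$T_{U_\beta}\ge y\exp\big((2y)^{-1/\beta}\big).$$
So $T_{U_\beta}$ is unbounded for every $\beta>0$, and $U_\beta$ lies in no translate of $V_+$. The two bounds show that (5) is equivalent to $\int_0^1y^{-1/\beta}dy<\infty$, that is, to $\beta>1$. ∎
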